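\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Ex}{\mathbf{E}}

\title{Simpler Approximate Text-to-Pattern Hamming Distances\\via Two-Level Alphabet Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the \emph{Text-to-Pattern Hamming Distances} problem, a pattern slides along a text of length~$n$, and we count the mismatches at every shift. Fischer, Kirkpatrick, and Nakos recently showed that all counts can be $(1+\epsilon)$-approximated in randomized time $\tilde O(\epsilon^{-2/3} n)$, and Uzna\'nski has since obtained time $\tilde O(n + \epsilon^{-2})$. Both proofs reduce the problem to sparse convolutions and estimate those using complex Fourier sketches.

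We give a short, elementary proof of the $\tilde O(\epsilon^{-2/3} n)$ bound. Our algorithm counts the matches of a few symbols exactly and hashes the rest of the alphabet in two levels. For each shift and each bucket, it keeps the second-level hash function that creates the fewest matches, and it cancels the remaining false matches with random signs. The only outside results we use are fast integer convolution and the inequalities of Markov and Hoeffding.
\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}
The input to \emph{Text-to-Pattern Hamming Distances} consists of a text $T$ with $n$ characters and a pattern~$P$ with $m \leq n$ characters. For each shift $0 \leq i \leq n - m$, we are asked for the number of mismatches
\[
    D(i) := \bigl|\{0 \leq j < m : T[i+j] \neq P[j]\}\bigr|.
\]

\paragraph{Exact Algorithms}
A single convolution counts the matches of one symbol at all shifts, as Fischer and Paterson observed~\cite{FP74}. Abrahamson~\cite{Abr87} reserved convolutions for the frequent symbols and obtained time $\tilde O(n^{3/2})$ over any alphabet.\footnote{The notation $\tilde O$ hides polylogarithmic factors.} Chan, Jin, Vassilevska Williams, and Xu~\cite{CJVX23} later removed the logarithmic factors.

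\paragraph{Approximation Algorithms}
In the \emph{$(1+\epsilon)$-approximate} problem, each answer may deviate from $D(i)$ by up to $\epsilon D(i)$. Karloff~\cite{Kar93} solved it in time $\tilde O(\epsilon^{-2} n)$ by randomly projecting the alphabet. Kopelowitz and Porat reached $\tilde O(\epsilon^{-1} n)$~\cite{KP15}, and then found that hashing the alphabet to $O(1/\epsilon)$ symbols already gives this bound~\cite{KP18}.

The algorithms that improved on $\epsilon^{-1}$ exploit the additive structure of the \emph{positions} at which symbols occur; see Table~\ref{tab:previous}. The first such improvement without a restriction on $\epsilon$ appeared in~\cite{CJVX23}. Fischer, Kirkpatrick, and Nakos~\cite{FKN26} then achieved time $\tilde O(\epsilon^{-2/3} n)$. Most recently, Uzna\'nski~\cite{Uzn26b} achieved $\tilde O(n + \epsilon^{-2})$. Combined with an exact algorithm, his result gives a second proof of their theorem, because $\min\{\epsilon^{-2}, n^{3/2}\} \leq \epsilon^{-2/3} n$. Algorithms based on rectangular matrix multiplication, which are near-linear when $\epsilon$ is large enough, can be found in~\cite{CGKKP20,Uzn26a}.

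\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Reference} & \textbf{Time} & \textbf{Approach} \\
\midrule
Karloff~\cite{Kar93} & $\tilde O(\epsilon^{-2} n)$ & binary projections \\
Kopelowitz, Porat~\cite{KP15,KP18} & $\tilde O(\epsilon^{-1} n)$ & alphabet hashing \\
Chan et al.~\cite{CJVX23} & $\tilde O(\epsilon^{-8/(11-\omega)} n)$ & sumsets, matrix multiplication \\
Fischer, Kirkpatrick, Nakos~\cite{FKN26} & $\tilde O(\epsilon^{-2/3} n)$ & sumsets, complex Count Sketch \\
Uzna\'nski~\cite{Uzn26b} & $\tilde O(n + \epsilon^{-2})$ & sparse colored convolution \\
This paper & $\tilde O(\epsilon^{-2/3} n)$ & alphabet hashing \\
\bottomrule
\end{tabular}
\caption{Selected $(1+\epsilon)$-approximation algorithms. Here $\omega$ is the matrix multiplication exponent.}
\label{tab:previous}
\end{table}

\subsection{Our Simplification}
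We reprove the main theorem of~\cite{FKN26} by returning to alphabet hashing.

\begin{theorem} \label{thm:main}
For every constant $\gamma > 0$ there is a randomized algorithm that, given $0 < \epsilon \leq 1$, solves $(1+\epsilon)$-approximate Text-to-Pattern Hamming Distances in time $O(\epsilon^{-2/3} n \log^6 n)$. With probability at least $1 - n^{-\gamma}$, all of its answers are correct.
\end{theorem}

The proof consists of two lemmas and a halving loop. Lemma~\ref{lem:estimate} estimates the number of matches among symbols that take part in few mismatches. Lemma~\ref{lem:weights} finds the other symbols and shows that there are not many of them.

For comparison, the proof in~\cite{FKN26} reduces to run-length encoded strings~\cite{GU18}, cuts the runs into dyadic intervals, and sums piecewise linear functions. At its core is a sumset estimator built from random primes, complex roots of unity, and three sampling procedures. The proof in~\cite{Uzn26b} reduces to sparse lists of positions. Its estimator groups frequencies by their estimated energy, hashes positions into arithmetic progressions, and evaluates nonuniform Fourier transforms. If only Theorem~\ref{thm:main} is wanted, these arguments admit shortcuts; for instance, the reduction of~\cite{Uzn26b} can replace the run-length encodings. But every earlier route we know of passes through one of these two estimators, and we need neither. All our convolutions are of $\{-1,0,1\}$-valued vectors obtained by renaming the symbols of $T$ and $P$, so there is no numerical error to analyze. We also call no other pattern matching algorithm, not even a constant-factor approximation.

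\paragraph{Is This Optimal?}
No: the algorithm of~\cite{Uzn26b} is polynomially faster when $\epsilon = n^{-a}$ with $0 < a < 3/4$. Our contribution is the simpler proof. We do not recover that faster bound, nor the separate results of~\cite{FKN26} on sumset estimation and on lower bounds for symbolwise algorithms.

\section{Preliminaries}
We write $[N] = \{0, \dots, N-1\}$, take logarithms to base $2$, and assume $m \geq 2$. The model is the word RAM with $\Theta(\log n)$-bit words, where a symbol fits into a word.

The text can be covered by $O(n/m)$ pieces of length at most $2m$ such that every length-$m$ substring lies in some piece. We process the pieces one at a time. From now on $T$ denotes a single piece, so $|T| \leq 2m$, while $n$ remains the length of the whole text. After sorting and renaming the symbols, the alphabet is a set $\Sigma \subseteq [3m]$. In particular, we can store fully random functions on $\Sigma$ in tables.

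For a symbol $a$ and strings $X, Y$ of equal length, let $\HD_a(X, Y)$ be the number of positions at which exactly one of the two strings contains $a$. This is the Hamming distance of two indicator vectors, so it obeys the triangle inequality. The \emph{degree} of $a$ at shift $i$ is
\[
    \deg_i(a) := \HD_a(T[i \,..\, i+m-1], P),
\]
the number of mismatches that involve $a$. Each mismatch involves two symbols, so $\sum_a \deg_i(a) = 2D(i)$. For $A \subseteq \Sigma$, let $M_A(i)$ be the number of $j \in [m]$ with $T[i+j] = P[j] \in A$. Then $D(i) = m - M_\Sigma(i)$.

We use two standard facts. The first amounts to one integer convolution, computed by FFT.

\begin{fact} \label{fact:fft}
Given $f : \Sigma \to \{-1,0,1\}$, the sums $\sum_{j \in [m]} f(T[i+j]) \, f(P[j])$ can be computed exactly for all shifts $i$ in total time $O(m \log m)$.
\end{fact}

\begin{fact}[Hoeffding~\cite{Hoe63}] \label{fact:hoeffding}
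If $Z_1, \dots, Z_R \in [-\tau, \tau]$ are independent and have mean zero, then $\Pr(|Z_1 + \dots + Z_R| > \tau \sqrt{2Rt}) \leq 2e^{-t}$ for all $t > 0$.
\end{fact}

\section{Technical Overview}
This section explains the ideas informally and says where they come from. The proof in Sections~\ref{sec:estimate}--\ref{sec:main} does not depend on it.

\subsection{The Kopelowitz--Porat Algorithm}
Consider a shift with $k$ mismatches. Hash the alphabet into $R$ buckets and count the matches between the hashed strings, using one convolution per bucket. A mismatch turns into a \emph{false match} with probability $1/R$, so the expected error is $k/R$. The choice $R \approx 1/\epsilon$ gives the algorithm of~\cite{KP18}.

\subsection{Our Improvement: Balancing the False Matches}
A single bucket receives $\tau = k/R^2$ false matches in expectation. Suppose that \emph{no} bucket received much more than that. Give each symbol a random sign, and count each aligned pair with the product of its two signs. True matches still count as $1$. The errors of the $R$ buckets become independent, with mean zero and size $O(\tau)$. They sum to about $\sqrt R \, \tau = k/R^{3/2}$, and so $R \approx \epsilon^{-2/3}$ would suffice. However, a bucket can be overloaded in two ways.

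\paragraph{Obstacle 1: Repeated Pairs}
The same two symbols may mismatch each other far more than $\tau$ times and land in the same bucket. If all degrees are at most $k/R$, then each bucket is likely to contain only polylogarithmically many such pairs. A second hash function with polylogarithmic range, which we call a \emph{coloring}, then has a good chance of separating them all. We try $O(\log n)$ colorings. The best one is easy to recognize: all colorings preserve the true matches, so the one with the fewest matches has the fewest false matches. It is essential to make this choice separately for each bucket.

\paragraph{Obstacle 2: Symbols of Large Degree}
At one shift, at most $2R$ symbols have degree above $k/R$, and we could afford one exact convolution for each. But these symbols depend on the shift, whereas a convolution serves all shifts at once. We show that all shifts of distance at most $k$ \emph{together} have only $O(R \log m)$ such symbols. For cyclic shifts of a string against itself, the degree of a symbol is subadditive in the shift, and any set of shifts is generated, with coefficients $0$ and $\pm 1$, by at most $\log m$ of its members. So it is enough to inspect those members. The general case reduces to the cyclic one by cutting the pattern into blocks.

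\paragraph{Sources of These Ideas}
The closest precedent for our estimator is in~\cite{FKN26}. There, too, one first secures a hash function with little colliding mass and afterwards removes the bias with independent randomness; that paper hashes positions, and we hash symbols. Summing independent unbiased estimates over parts of the alphabet goes back to~\cite{CJVX23}. Repeated pairs were identified as the source of variance in~\cite{KP15}. Our selection rule is that of the Count-Min sketch~\cite{CM05}, and choosing a second hash function per bucket is familiar from perfect hashing~\cite{FKS84}. Random signs or phases for symbols appear in~\cite{Kar93,ACD01}, and exact treatment of a few symbols in~\cite{Abr87,AGW13}. The moment calculation in Lemma~\ref{lem:good} follows a standard method for subgraph counts~\cite{JOR04}.

The closest precedent for Lemma~\ref{lem:weights} is the reduction in~\cite[Section~2]{Uzn26b}. It also combines the triangle inequality with a counting argument on sums of shifts, and uses majority votes to extract $O(k \log^2 m)$ exceptional positions. We only need degree bounds, which permits a more direct argument. The idea of controlling all $k$-mismatch occurrences by $O(\log m)$ of them appears in~\cite{CKP19,KNW24}. Our generators form a maximal \emph{dissociated set}, a standard device in additive combinatorics~\cite{Cha02}.

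\section{Estimating Matches by Two-Level Hashing} \label{sec:estimate}
We begin with the estimator for a set $L$ of low-degree symbols.

\begin{lemma}[Light Estimator] \label{lem:estimate}
Given $L \subseteq \Sigma$ and integers $R, t \geq 1$, Algorithm~\ref{alg:estimate} computes estimates $\widehat M_L(i)$ for all shifts in time $O(R t^3 m \log m)$. Let $K > 0$, and let $i$ be a shift such that $D(i) \leq K$ and $\deg_i(a) \leq K/R$ for all $a \in L$. Then, with probability at least $1 - (R+2) 2^{-t}$,
\[
    \bigl|\widehat M_L(i) - M_L(i)\bigr| \leq \frac{K \sqrt{2t}}{R^{3/2}}.
\]
\end{lemma}

\begin{algorithm}[ht]
\caption{The light estimator. All random choices are uniform and independent.} \label{alg:estimate}
\begin{algorithmic}[1]
\State Place each symbol of $L$ into one of $R$ buckets at random
\State Draw random colorings $g_1, \dots, g_t : L \to [4t^2]$ and random signs $s : L \to \{-1, 1\}$
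\For{each bucket $B$ and each $r = 1, \dots, t$}
    \State Let $J_{B,r}(i)$ denote the set of $j \in [m]$ with $T[i+j], P[j] \in B$ and $g_r(T[i+j]) = g_r(P[j])$
    \State For all shifts $i$, compute
    \[
        U_{B,r}(i) := |J_{B,r}(i)| \qquad\text{and}\qquad V_{B,r}(i) := \sum_{j \in J_{B,r}(i)} s(T[i+j]) \, s(P[j])
    \]
\EndFor
\For{each shift $i$}
    \State For each bucket $B$, let $r(B)$ be the first index $r$ that minimizes $U_{B,r}(i)$
    \State Output $\widehat M_L(i) := \sum_B V_{B,r(B)}(i)$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Running Time and Good Buckets}
The sets $J_{B,r}(i)$ are never listed. To compute $U_{B,r}$, apply Fact~\ref{fact:fft} to the indicator function of $\{a \in B : g_r(a) = c\}$ for each of the $4t^2$ colors $c$, and add the results. To compute $V_{B,r}$, do the same with the indicators multiplied by $s$. These $8Rt^3$ convolutions dominate the running time.

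Now fix $K$ and $i$ as in the lemma, and put $\tau := K/R^2$. Call $j \in J_{B,r}(i)$ a \emph{false match} if $T[i+j] \neq P[j]$, and let $F_{B,r}$ be the number of false matches in $J_{B,r}(i)$.

\begin{definition}[Good Buckets]
A bucket $B$ is \emph{good} if $F_{B,r} < \tau$ for at least one $r$.
\end{definition}

\begin{lemma} \label{lem:good}
Each bucket is good with probability at least $1 - 2^{-t}$.
\end{lemma}
\begin{proof}
For each pair $e = \{a, b\}$ of distinct symbols in $L$, let $\mu_e$ be the number of $j \in [m]$ with $\{T[i+j], P[j]\} = e$, and give $e$ the weight $x_e := \min\{\mu_e/\tau, 1\}$. By the assumptions on $i$,
\begin{equation} \label{eq:weights}
    x_e \leq 1, \qquad \sum_{e \ni a} x_e \leq R \quad\text{for all } a \in L, \qquad \sum_e x_e \leq R^2.
\end{equation}
Consider one bucket $B$, and let $x(B) := \sum_{e \subseteq B} x_e$.

First condition on the contents of $B$. The number $F_{B,r}$ is the sum of $\mu_e$ over the pairs $e \subseteq B$ that are monochromatic under $g_r$. So if $F_{B,r} \geq \tau$, these pairs have total weight at least $1$. Their expected total weight is $x(B)/(4t^2)$, so by Markov's inequality $F_{B,r} \geq \tau$ has probability at most $x(B)/(4t^2)$. The $t$ colorings are independent, and averaging over $B$ gives
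\begin{equation} \label{eq:bad}
    \Pr(B \text{ is not good}) \leq \frac{\Ex[x(B)^t]}{(4t^2)^t}.
\end{equation}

To bound this moment, recall that $B$ contains each symbol of $L$ independently with probability $1/R$. Let $A \subseteq L$ have size at most $2t - 2$. Conditioned on $A \subseteq B$, a pair with two, one, or no symbols in $A$ lies in $B$ with probability $1$, $1/R$, or $1/R^2$, respectively. The three bounds in~\eqref{eq:weights} therefore give
\[
    \Ex[x(B) \mid A \subseteq B] \leq \binom{|A|}{2} + |A| + 1 \leq 2t^2.
\]
For $0 \leq \ell < t$, expand $\ell$ of the factors of $x(B)^{\ell+1}$. With $A = e_1 \cup \dots \cup e_\ell$, we get
\[
    \Ex[x(B)^{\ell+1}] = \sum_{e_1, \dots, e_\ell} x_{e_1} \cdots x_{e_\ell} \cdot \Pr(A \subseteq B) \cdot \Ex[x(B) \mid A \subseteq B] \leq 2t^2 \cdot \Ex[x(B)^\ell].
\]
Hence $\Ex[x(B)^t] \leq (2t^2)^t$, and the right-hand side of~\eqref{eq:bad} is at most $2^{-t}$.
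\end{proof}

\subsection{Correctness Analysis}
By Lemma~\ref{lem:good}, all buckets are good except with probability $R \, 2^{-t}$. Fix buckets and colorings for which this happens. This also fixes the indices $r(B)$, while the signs are still uniform and independent.

Every true match of a symbol in $B$ belongs to $J_{B,r}(i)$, whatever the coloring. Thus $U_{B,r}(i) = M_B(i) + F_{B,r}$. It follows that $r(B)$ minimizes $F_{B,r}$, and so $F_{B,r(B)} < \tau$. In the signed count, each true match contributes $1$, so
\[
    V_{B,r(B)}(i) = M_B(i) + Z_B,
\]
where $Z_B$ is a sum of $F_{B,r(B)}$ terms of the form $s(a) s(b)$ with distinct $a, b \in B$. Hence $|Z_B| \leq \tau$ and $\Ex[Z_B] = 0$. The buckets are disjoint, so the variables $Z_B$ depend on disjoint sets of signs and are independent. By Fact~\ref{fact:hoeffding}, except with probability $2e^{-t} \leq 2 \cdot 2^{-t}$,
\[
    \bigl|\widehat M_L(i) - M_L(i)\bigr| = \Bigl|\sum_B Z_B\Bigr| \leq \tau \sqrt{2Rt} = \frac{K \sqrt{2t}}{R^{3/2}}.
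\]
Adding the two failure probabilities proves Lemma~\ref{lem:estimate}. \qed

\section{Identifying the Heavy Symbols} \label{sec:weights}
To apply Lemma~\ref{lem:estimate}, we need one set $L$ that works for many shifts. The following weights provide it.

\begin{lemma}[Simultaneous Degree Bounds] \label{lem:weights}
Given a nonempty set $C$ of shifts, one can compute in deterministic time $O(m \log m)$ weights $w : \Sigma \to \mathbb Z_{\geq 0}$ such that
\begin{enumerate}
    \item[(1)] $\deg_i(a) \leq w(a)$ for all $i \in C$ and $a \in \Sigma$, and
    \item[(2)] $\sum_a w(a) \leq 12 \log(2m) \cdot \max_{i \in C} D(i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By dropping a prefix of $T$, assume that $\min C = 0$. Let $d := \max C \leq m$. If $d = 0$ we take $w = \deg_0$, so assume that $d \geq 1$.

\medskip\noindent\emph{Step 1: Choosing generators.}
Start with $\Lambda = \emptyset$ and $S = \{0\} \subseteq \mathbb Z/d\mathbb Z$, and scan the shifts $i \in C$. Whenever $i \bmod d \notin S$, insert $i$ into $\Lambda$ and replace $S$ by $S \cup (S + i) \cup (S - i)$. At all times, $S$ is the set of \emph{signed sums} $\sum_{\lambda \in \Lambda} c_\lambda \lambda$ modulo $d$, with $c_\lambda \in \{-1, 0, 1\}$. In the end, every $i \in C$ is congruent to such a sum.

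Distinct subsets of $\Lambda$ have distinct sums modulo $d$. Otherwise, the last inserted element of their symmetric difference would be congruent to a signed sum of earlier elements, and would not have been inserted. Hence $2^{|\Lambda|} \leq d$, and so $|\Lambda| + 1 \leq \log(2m)$. We output
\[
    w(a) := 2 (|\Lambda| + 1) \bigl(\deg_0(a) + \deg_d(a)\bigr) + 2 \sum_{\lambda \in \Lambda} \deg_\lambda(a).
\]
Updating $S$ takes time $O(m)$, and so does computing all degrees at one shift. The total time is therefore $O(m \log m)$. Since $\Lambda \cup \{0, d\} \subseteq C$ and $\sum_a \deg_i(a) = 2D(i)$, the weights sum to at most $(12|\Lambda| + 8) \max_{i \in C} D(i)$. This gives~(2).

\medskip\noindent\emph{Step 2: One block of the pattern.}
Fix a symbol $a$ and a block $Q = P[p \,..\, p+d-1]$, where $0 \leq p \leq m - d$. Let $W = T[p \,..\, p+2d-1]$, which exists because $|T| \geq m + d$. For $0 \leq i \leq d$, the block contributes
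\[
    \delta(i) := \HD_a(W[i \,..\, i+d-1], Q)
\]
to $\deg_i(a)$. We compare this with its cyclic counterpart. For any integer $i$, let $Q^{(i)}$ be the rotation of $Q$ given by $Q^{(i)}[j] = Q[(i+j) \bmod d]$, and let $\rho(i) := \HD_a(Q^{(i)}, Q)$. This depends only on $i \bmod d$, and $\rho(0) = 0$. Rotating both strings by the same amount preserves $\HD_a$, so
\begin{equation} \label{eq:subadditive}
    \rho(i \pm j) \leq \HD_a(Q^{(i \pm j)}, Q^{(i)}) + \rho(i) = \rho(j) + \rho(i).
\end{equation}
Put $\eta := \HD_a(W, QQ) = \delta(0) + \delta(d)$. For $0 \leq i \leq d$, the strings $W[i \,..\, i+d-1]$ and $Q^{(i)}$ occupy the same positions in $W$ and $QQ$, respectively. So they are at $\HD_a$-distance at most $\eta$, and
\begin{equation} \label{eq:cyclic}
    |\delta(i) - \rho(i)| \leq \eta.
\end{equation}
Now let $i \in C$, and write it modulo $d$ as a signed sum of $\Lambda$. Applying~\eqref{eq:cyclic}, then~\eqref{eq:subadditive}, and then~\eqref{eq:cyclic} again,
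\begin{equation} \label{eq:block}
    \delta(i) \leq \eta + \rho(i) \leq \eta + \sum_{\lambda \in \Lambda} \rho(\lambda) \leq (|\Lambda| + 1) \bigl(\delta(0) + \delta(d)\bigr) + \sum_{\lambda \in \Lambda} \delta(\lambda).
\end{equation}

\noindent\emph{Step 3: Summing over blocks.}
Take the $\lfloor m/d \rfloor$ disjoint blocks starting at $0, d, 2d, \dots$, and one more block starting at $m - d$. They cover each position of $P$ once or twice. Summed over these blocks, the left-hand side of~\eqref{eq:block} is at least $\deg_i(a)$, and the right-hand side is at most $w(a)$. This gives~(1).
\end{proof}

\section{Approximate Text-to-Pattern Hamming Distances} \label{sec:main}
We now combine the two lemmas to prove Theorem~\ref{thm:main}. We may assume that $\epsilon \leq 1/2$. We may also assume that $\epsilon^{-2/3} \leq m$, since otherwise the naive $O(nm)$-time algorithm is fast enough. Let $t = \Theta(\log n)$ be an integer with $t \geq \log(2m)$, where the hidden constant is large enough in terms of $\gamma$. Set
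\[
    R := \lceil 17 \, t \, \epsilon^{-2/3} \rceil.
\]

The algorithm maintains a real number $k$ and the set $C$ of unanswered shifts. Initially $k = m$, and $C$ contains all shifts. While $k \geq 1$ and $C \neq \emptyset$, it performs the following round with fresh randomness.
\begin{enumerate}
    \item Compute weights $w$ for $C$ by Lemma~\ref{lem:weights}. Let $H$ consist of the $R$ symbols of largest weight (or of all symbols, if there are fewer), and let $L := \Sigma \setminus H$.
    \item \emph{(Heavy)} Compute $M_H$ exactly, by applying Fact~\ref{fact:fft} to the indicator function of each $a \in H$.
    \item \emph{(Light)} Compute $\widehat M_L$ by Lemma~\ref{lem:estimate}, and let $\widehat D(i) := m - M_H(i) - \widehat M_L(i)$.
    \item For each $i \in C$ with $\widehat D(i) \geq 3k/8$, answer $\widehat D(i)$ and remove $i$ from $C$. Then halve $k$.
\end{enumerate}
Any shift that is left in $C$ at the end receives the answer $0$.

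\paragraph{Correctness}
The invariant is that $D(i) \leq k$ for all $i \in C$. It holds initially. Suppose that it holds at the start of a round, and let $K := 12kt$. The weights sum to at most $K$, so each $a \in L$ has $\deg_i(a) \leq w(a) \leq K/R$ for all $i \in C$. Also $D(i) \leq K$. Thus Lemma~\ref{lem:estimate} applies to each $i \in C$, and except with probability $(R+2) 2^{-t}$,
\begin{equation} \label{eq:additive}
    \bigl|\widehat D(i) - D(i)\bigr| \leq 12\sqrt 2 \, k \Bigl(\frac{t}{R}\Bigr)^{3/2} \leq \frac{17 \epsilon k}{17^{3/2}} \leq \frac{\epsilon k}{4} \leq \frac k8.
\end{equation}
Suppose that~\eqref{eq:additive} holds for all $i \in C$. A shift answered in this round has $D(i) \geq 3k/8 - k/8 = k/4$, so its error is at most $\epsilon k/4 \leq \epsilon D(i)$. A shift that stays in $C$ has $D(i) < 3k/8 + k/8 = k/2$, so the invariant is preserved. A shift that is left at the end has $D(i) \leq k < 1$, so the answer $0$ is exact.

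There are at most $\log(2m) \leq t$ rounds, and all pieces of the text together have $O(n)$ shifts. By a union bound,~\eqref{eq:additive} is ever violated with probability $O(n t R \, 2^{-t}) = O(n^2 t^2 2^{-t})$. Our choice of $t$ makes this at most $n^{-\gamma}$.

\paragraph{Running Time}
Whatever the random choices, a round is dominated by the call to Lemma~\ref{lem:estimate}, which takes time $O(R t^3 m \log m)$. With at most $t$ rounds for each of $O(n/m)$ pieces, the total time is
\[
    O(R t^4 n \log m) = O(\epsilon^{-2/3} n \log^6 n).
\]
Theorem~\ref{thm:main} follows. \qed

\section*{AI Disclosure}
The proof and the text of this paper were produced by Claude, an AI model developed by Anthropic.

\end{document}
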